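\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\E{\mathcal{E}}
\newcommand\A{\mathcal{A}}
\newcommand\G{\mathcal{G}}
\newcommand\g{{\mathfrak g}}
\newcommand\mf{\mathfrak}
\newcommand\p{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Natural equations and non-fiber-preserving symmetry]{Natural equations and ODEs with\\ non-fiber-preserving symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Schneider listed the scalar ODEs and the pairs of ODEs whose finite-dimensional symmetry algebra cannot be made fiber-preserving. Their proof rests on a computer-assisted analysis of orbits in jet spaces. We give a short proof that can be checked by hand.

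Curves are split into classes, each carrying a Frenet system. The uniqueness theorem for ODEs then yields both the generators of the fields of rational differential invariants and all invariant equations. One generator of the original list is corrected.
\end{abstract}

\maketitle

\section*{Introduction}

The symmetries of $y^{(n)}=0$ permute the lines $x=\mathrm{const}$ when $n>3$. For $y''=0$ no change of the coordinates $x,y$ achieves this. Following \cite{KS}, a symmetry algebra is called \emph{essentially fiber-preserving} if it preserves the foliation $x=\mathrm{const}$ in suitable coordinates. Which equations have a symmetry algebra that is not of this kind?

Kruglikov and Schneider \cite{KS} answered this question over $\C$ for one and two unknown functions. The scalar case largely goes back to Lie. Their main result concerns \emph{determined pairs} $\E=\{F=0,G=0\}$ of orders $k\geq l$ on $y(x),z(x)$, that is, pairs with $F_{y_k}G_{z_l}-F_{z_k}G_{y_l}\neq0$. Here $y_j,z_j$ denote derivatives. The result is contained in \cite[\S\S2.2--2.7, Tables 1 and 2]{KS} and reads as follows. The six algebras and all entries of the table are defined in \S\ref{S2}.

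\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|}
\hline
Algebra & Stratum & Generators & Rigid systems\\ \hline\hline
$\mf{so}(3)\ltimes\C^3$, & generic & $I_2,I_{3a},\nabla$ & geodesics\\
$\mf{so}(4)$ & $\Sigma\colon R_1=0$ & $J_4,\nabla_\Sigma$ & $R_1=Q_2=0$\\
\S\ref{Smetric} & $\Pi\colon R_2=0$ & $K_3,\nabla_\Pi$ & \\ \hline
$\mf{sp}(4)$ & generic & $I_4,I_{5a},\nabla$ & $y_2=z_2=0$\\
 & $\Sigma\colon R_1=0$ & $J_8,\nabla_\Sigma$ & $R_1=Q_2=0$; \ $R_1=Q_6=0$\\
\S\ref{Ssp} & $\Pi\colon R_3=0$ & $K_5,K_6,\nabla_\Pi$ & $R_3=P_4=0$\\ \hline
Lie\,16 & generic & $I_2,I_{3a},\nabla$ & \\
 & $\Sigma\colon R_1=0$ & $J_4,\nabla_\Sigma$ & $R_1=R_2=0$\\
\S\ref{S16} & $\Pi\colon R_2=0$ & $K_2,\nabla$ & \\ \hline
Lie\,27 & generic & $I_3,I_{4a},I_{4b},\nabla$ & $R_{2a}=R_{2b}=0$\\
 & $\Sigma\colon R_1=0$ & $J_6,\nabla_\Sigma$ & $R_1=Q_1=0$; \ $R_1=Q_4=0$\\
 & $\Pi_a\colon R_{2a}=0$ & $K_5,\nabla_a$ & $R_{2a}=P_4=0$\\
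\S\ref{S27} & $\Pi_b\colon R_{2b}=0$ & $L_5,\nabla_b$ & $R_{2b}=T_4=0$\\ \hline
Lie\,29 & generic & $I_3,I_{4a},\nabla$ & \\
\S\ref{S29} & $\Sigma\colon R_2=0$ & $J_3,\nabla_\Sigma$ & $R_2=Q_2=0$\\ \hline
\end{tabular}
\medskip
\caption{The strata and the rigid systems of each algebra.}\label{T}
\end{table}

\begin{theorem}\label{main}
\textup{(a)} Let a determined pair have a finite-dimensional algebra of point symmetries. This algebra fails to be essentially fiber-preserving if and only if, in suitable coordinates, it contains one of the six algebras of Table \ref{T}.

\textup{(b)} On each stratum of the table, the field of rational differential invariants is generated by the listed invariants and derivation.

\textup{(c)} The determined pairs invariant under one of these algebras are exactly those that can be written in one of the following ways:
\begin{itemize}
\item $F$ and $G$ are functions of the rational invariants of the generic stratum;
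\item $G=0$ is the equation of another stratum, and $F$ is a function of the rational (conditional) invariants of that stratum;
\item the pair is one of the rigid systems.
\end{itemize}
For an algebraic pair these functions can be taken rational.
\end{theorem}

As in Lie's classification, statements about algebras and equations are local, near a generic point. For an irreducible algebraic pair, (c) therefore holds on a dense Zariski open set. An equation stands for its zero set, so $f=0$ and $f^n=0$ are not distinguished.

In \cite{KS} the invariants are found by solving the infinitesimal invariance equations in Maple. Singular orbits are located, order by order, from ideals of minors of the prolonged vector fields. The global Lie--Tresse theorem \cite{KL} provides separation of the other orbits, and algebraic extensions of the generated fields have to be excluded separately.

We replace these steps by two elementary lemmas, proved in \S\ref{S1}, where we also treat scalar ODEs. The lemmas reduce (b) and (c) to writing down one Frenet system per stratum, which is done in \S\ref{S2}. No vector field is prolonged. The relative invariants arise in closed forms that make their invariance evident. When expanded, they are the polynomials of the same names in \cite{KS}; the only differences in the generators are recorded in Remark \ref{corr}. Earlier work is discussed in \S\ref{S3}. Part (a) is deduced in Appendix \ref{App} from Lie's lists of primitive algebras. No result of \cite{KS} is used.

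\section{Natural equations and scalar ODEs}\label{S1}

Each algebra $\g$ below comes from a connected algebraic group $\G$ that acts transitively on a variety $X$, with connected stabilizers. Restriction to the jets at one point of $X$ shows that the $\g$-invariants rational in the derivatives are the $\G$-invariant rational functions on jets of curves in $X$.

A \emph{$w$-density} is a function $a$ of the jet of a parametrized curve such that $a\,dt^w$ is $\G$-invariant and independent of the parameter $t$. For $t=x$ it is a relative invariant. Primes and $\p$ denote derivatives in $t$, and in coordinate formulas $t=x$, so that $\p=D_x$. The sign $\doteq$ means equality up to a nonzero constant factor.

\subsection{Recollection on natural equations}

A \emph{stratum} $Y$ is an invariant class of germs of curves given by inequations and at most one equation $R=0$. The function $R$ is irreducible, and its symbol (its differential in the highest derivatives) does not vanish on $Y$. So the jets of $Y$ form irreducible varieties, and their rational invariants form a field $\A(Y)$.

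A rational $n$-density $\rho$ without zeros on $Y$ defines \emph{natural parameters} $s$ by $ds^n=\rho\,dt^n$. Dots and upper indices $(j)$ denote derivatives in $s$. A function $\kappa$ has \emph{weight} $w$ (mod $n$) if $\kappa\,(ds/dt)^w$ is a rational $w$-density. Then $\dot\kappa$ has weight $w+1$. Functions of weight $0$ lie in $\A(Y)$.

\begin{definition}
Let $r=\dim X-1$ if $Y$ has no equation, and $r=\dim X-2$ otherwise. Regular functions $\kappa_1,\dots,\kappa_r$ of weights $w_1,\dots,w_r$ are \emph{curvatures} on $Y$ if their symbols and that of $R$ are independent, and the following holds.
\begin{itemize}
\item[(F)] Each naturally parametrized curve has a \emph{frame}, which depends equivariantly and analytically on a finite jet and determines the point of the curve. All frames lie in one $\G$-orbit. The frame satisfies a $\G$-invariant first order ODE whose coefficients are rational in the $\kappa_i^{(j)}$ and regular on $Y$.
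\end{itemize}
A class of curves is \emph{rigid} if its members can be parametrized so that (F) holds with no curvatures.
\end{definition}

The condition on symbols will always be visible from the leading terms of the formulas. Note that a frame may have a stabilizer of positive dimension.

Given two curves, move the initial frame of one to that of the other, and apply uniqueness for ODEs. This gives:
\begin{itemize}
\item[(U)] Curves with the same functions $\kappa_i(s)$ are congruent, by an element close to $1\in\G$ if their frames are close. The $k$-jets of two curves are congruent once the numbers $\kappa_i^{(j)}(0)$ agree for all $j$ up to a bound depending on $k$.
\end{itemize}

\begin{lemma}\label{gen}
Let $c\neq0$ be a monomial in the $(\kappa_i^{(j)})^{\pm1}$ of weight $-1$. Then $\A(Y)$ is generated by the invariants $c^n$, $c^{w_i}\kappa_i$ and the derivation $\nabla=c\,\p_s$.
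\end{lemma}

\begin{proof}
The derivation $\nabla$ preserves weights, so it acts on $\A(Y)$. The generated field contains all $a_{ij}=c^{w_i+j}\kappa_i^{(j)}$, because
\[
a_{i,j+1}=\nabla a_{ij}-(w_i+j)\,a_{ij}\,\frac{\nabla(c^n)}{nc^n}.
\]
Suppose that $c^n$ and the $a_{ij}$ agree on two generic jets. We can choose the branches of $ds$ so that $c$ agrees, and then the $\kappa_i^{(j)}$ agree. By (U), any $f\in\A(Y)$ is thus constant on the generic fibers of the map given by $c^n$ and finitely many $a_{ij}$. Hence $f$ is a rational function of them, since in characteristic zero a generically injective dominant map is birational.
\end{proof}

Three cases recur ($\kappa_2$ is omitted if $r=1$):
\begin{align}
w_1=-1,\ w_2=0:&\qquad \A(Y)=\langle\kappa_1^n,\ \kappa_2,\ \kappa_1\p_s\rangle,\tag{G1}\\
n=2,\ w_i=0:&\qquad \A(Y)=\langle\kappa_1,\ \kappa_2,\ \dot\kappa_1\p_s\rangle,\tag{G2}\\
n=4,\ w_i=2:&\qquad \A(Y)=\langle\kappa_1^2,\ \kappa_1\kappa_2,\ \dot\kappa_1\p_s\rangle.\tag{G3}
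\end{align}
For (G2) note that $c^2=\nabla\kappa_1$. For (G3) note that $2c^2\kappa_1=\nabla(\kappa_1^2)$, which gives $c^4$ and $c^2\kappa_2$.

\begin{lemma}\label{eq}
Let $\E$ be a $\g$-invariant determined system whose solutions lie in $Y$. If $Y$ is a rigid class, then $\E$ coincides locally with $Y$. If $Y$ is a stratum with curvatures, then near a generic point $\E$ is given, with the same orders, by $R=0$ (if present) and $r$ analytic equations on elements of $\A(Y)$. For algebraic $\E$ these equations can be taken polynomial.
\end{lemma}

\begin{proof}
By (U) the jets of a rigid class form one orbit, and a $\g$-invariant subset of an orbit is open.

In the second case the $\kappa_i^{(j)}$ are functions on the finite-dimensional manifold $\E$ of initial conditions. List them by jet order, breaking ties by $i$, and discard those that depend functionally on earlier ones. The derivative of a discarded function is also discarded. So the remaining ones form a tuple $u=(\kappa_i^{(j)})_{j<m_i}$. Near a generic point $u$ is a submersion, and on $\E$ we have
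\begin{equation}\label{nat}
\kappa_i^{(m_i)}=\varphi_i(u),\qquad i=1,\dots,r,
\end{equation}
where $\varphi_i$ involves only earlier members of the list. This is an autonomous first order system for $u(s)$.

Conversely, a nearby curve of $Y$ that satisfies \eqref{nat} has the same $u(0)$ as some nearby solution of $\E$, hence the same curvatures. By (U) and invariance, it solves $\E$. Thus \eqref{nat} and $R=0$ define $\E$. They form a determined system by the condition on symbols. Its orders are those of $\E$, because orders can be read off from the dimensions of the spaces of jets of solutions.

At a generic point no member of $u$ vanishes, and $\kappa_i^{(m_i)}$ vanishes only if $\varphi_i=0$. So \eqref{nat} is locally equivalent to $(\kappa_i^{(m_i)})^n=\psi_i(u^n)$, with powers taken componentwise. All these $n$-th powers lie in $\A(Y)$. If $\E$ is algebraic, then so are the $\psi_i$, and we pass to their minimal polynomials.
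\end{proof}

\subsection{Essentially point and essentially contact symmetries}\label{Sscalar}

We use the following results of Lie \cite{L}, see \cite[Ch.~6, Tables 2 and 4]{O}. The point symmetry algebra of a scalar ODE of order $\geq2$ is finite-dimensional, and so is the contact symmetry algebra for order $\geq3$. In suitable coordinates, a finite-dimensional algebra on the plane with no invariant foliation contains the equiaffine algebra $\mf{saff}(2)$. A finite-dimensional contact algebra that is not conjugate to a point algebra contains
\begin{equation}\label{cont}
\langle\p_x,\ \p_y,\ x\p_y+\p_{y_1},\ x^2\p_y+2x\p_{y_1},\ x\p_x-y_1\p_{y_1},\ 2y_1\p_x+y_1^2\p_y\rangle.
\end{equation}
Symmetry algebras of these two kinds are called \emph{essentially point} and \emph{essentially contact}.

For $\mf{saff}(2)$ put $\gamma=(x,y)$ and $\rho=\det(\gamma',\gamma'')=y_2$, so $n=3$. The lines $\rho=0$ are rigid, with frame $(\gamma,\gamma')$ and equation $\gamma''=0$. If $\rho\neq0$, then $\det(\dot\gamma,\ddot\gamma)=1$, so $\dddot\gamma=-\kappa\dot\gamma$. This is (F) for the frame $(\gamma,\dot\gamma,\ddot\gamma)$. From $\dot x=y_2^{-1/3}$ we get
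\[
\kappa=-\tfrac12(y_2^{-2/3})''=\tfrac19\,y_2^{-8/3}S[y],\qquad S[y]=3y_2y_4-5y_3^2,
\]
which has weight $-1$.

The algebra \eqref{cont} acts on the plane $(x,y_1)$ as $\mf{saff}(2)$, with kernel $\langle\p_y\rangle$. So the same frame works after we add $y$ to it, with $\dot y=y_1\dot x$. Now (G1) and Lemma \ref{eq} give:

\begin{theorem}
The rational invariants of $\mf{saff}(2)$ are generated by $S[y]^3/y_2^8$ and $S[y]\,y_2^{-3}D_x$. Up to a point transformation, an ODE of order $\geq2$ with essentially point symmetry algebra is $y_2=0$ or an equation on these invariants. With $y$ replaced by $y_1$, the same holds for the algebra \eqref{cont}, contact transformations, and ODEs of order $\geq3$ with essentially contact symmetry algebra.
\end{theorem}

\begin{remark}
The description of polynomial relative invariants in \cite{KS} follows too. When the frame is standard, each $y_j$ is a polynomial in the $\kappa^{(i)}$. So a polynomial $w$-density equals $y_2^{w/3}\Phi(\kappa,\dot\kappa,\dots)$ with $\Phi$ a polynomial. We have $9\kappa^{(j)}=y_2^{-(8+4j)/3}S_j$, where $S_0=S[y]$ and $S_{j+1}=y_2S_j'-\frac{8+4j}3y_3S_j$. Averaging over the branches of $y_2^{1/3}$ puts the density in $\C[y_2^{\pm1},S_0,S_1,\dots]$.
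\end{remark}

\section{Pairs of ODEs}\label{S2}

The six algebras are those of the following actions, written in the coordinates of \cite{KS}.
\begin{itemize}
\item $\mf{so}(3)\ltimes\C^3$: the isometries of $g=-dx^2+dy^2+dz^2$.
\item $\mf{so}(4)$: the isometries of $g=dx^2+4e^{-x}dy\,dz$. Here $X$ is the quadric $v_0v_3-v_1v_2=1$, with the chart $v=e^{-x/2}(1,y,z,e^x+yz)$.
\item $\mf{sp}(4)$: the group of $\omega=dv_0\wedge dv_1+dv_2\wedge dv_3$ on $\mathbb P^3$, with the chart $v=(1,x,y,z)$.
\item Lie\,16: the maps of $\C^3$ that preserve $dz-y\,dx$ and cover equiaffine maps of $(x,y)$.
\item Lie\,27: $SL(3)$ on flags, formed by a point $P=(1,x,y)$ and a line $L=(xz-y,-z,1)$.
\item Lie\,29: $SL(3)$ on $\C^3\setminus0$, with the chart $V=e^{-2z/3}(1,x,y)$.
\end{itemize}

\subsection{Strategy and two projective tools}\label{Stools}

Near a generic point of $\E$, a given function of the jets vanishes identically or nowhere. So, to prove (b) and (c), it suffices to split all curves by the vanishing of relative invariants into strata with curvatures and rigid classes. Lemmas \ref{gen} and \ref{eq} do the rest. The systems in (c) are invariant by construction.

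On some strata $\Pi$ the formulas contain auxiliary factors $y_2$, $z_2$, $z_1$ or $A$. There the frame determines the $2$-jet, so the $2$-jets form one orbit. These factors are therefore nonzero at generic points of any invariant $\E$. Frames of projective curves are tuples of vectors, taken up to a common factor.

\smallskip
\noindent\textbf{Projective curves.}
A \emph{projective connection} is an operator $\p^2+p$ from $(-\frac12)$-densities to $\frac32$-densities. The difference of two such is a $2$-density. In a natural parameter the coefficient $p$ becomes the following function of weight $2$:
\begin{equation}\label{hat}
\hat p=\rho^{-2/n}\bigl(p-\tfrac12\Gamma'+\tfrac14\Gamma^2\bigr),\qquad \Gamma=\frac{s''}{s'}=\frac{\rho'}{n\rho}.
\end{equation}
A nondegenerate curve in $\mathbb P^2$ or $\mathbb P^3$ has a lift $V$ with constant Wronskian. It satisfies, respectively,
\begin{equation}\label{LF}
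V'''+4\pi V'+(2\pi'+\theta)V=0,\qquad V''''+10(\pi V')'+\beta V'+(3\pi''+9\pi^2+\theta)V=0 .
\end{equation}
By the classical transformation laws of Laguerre and Forsyth \cite[Ch.~II]{W}, $\pi$ is a projective connection. In the first equation $\theta$ is a $3$-density. In the second it is a $4$-density if $\beta=0$, that is, if the equation is self-adjoint.

For the curve $(1,x,y)$ the lift is $y_2^{-1/3}(1,x,y)$. It is killed by $(\p-2\mu)(\p+\mu)^2$, where $\mu=y_3/(3y_2)$. Hence
\begin{equation}\label{plane}
\begin{gathered}
12\pi=H[y]/y_2^2,\qquad H[y]=3y_2y_4-4y_3^2,\\
-54\theta=M[y]/y_2^3,\qquad M[y]=9y_2^2y_5-45y_2y_3y_4+40y_3^3 .
\end{gathered}
\end{equation}

\noindent\textbf{Plane curves with a marked point.}
Three strata consist of curves in $\mathbb P^2$ without inflections, together with a fixed point $O$ that lies on none of their tangents. Choose the lift with $\det(O,V,V')$ constant. Then
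\begin{equation}\label{marked}
V''=N-pV,\qquad N'=3mN,\qquad 0\neq N\in\C O,
\end{equation}
where $p$ is the projective connection of the projection from $O$. The lift with constant Wronskian is killed by $(\p-2m)((\p+m)^2+p)$. Comparison with \eqref{LF} gives
\begin{equation}\label{marked2}
\rho:=\tfrac43(\pi-p)=m'-m^2-p,\qquad \theta=2m\rho-\tfrac12\rho',
\end{equation}
and $\rho$ is a $2$-density. We use the frame $(V,V',N)$.

If $\rho=0$, choose a parameter in which the $\frac32$-density $N$ is constant. Then $m=p=0$, so this class is rigid. If $\rho\neq0$, let $\kappa$ be the value of $m$ in a natural parameter. There $p=\dot\kappa-\kappa^2-1$, so \eqref{marked} gives (F). The curvature $\kappa=\frac12\theta\rho^{-3/2}$ has odd weight, and (G1) gives the generators
\begin{equation}\label{marked3}
\theta^2/\rho^3,\qquad \theta\rho^{-2}D_x .
\end{equation}

\subsection{The two metrics of constant curvature}\label{Smetric}

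Derivatives of vectors are covariant here. Write $\gamma'=(1,y_1,z_1)$, $\gamma''=\varepsilon\gamma'+(0,A,B)$ and $Q_2=z_1y_2-y_1z_2$. In the flat case $\varepsilon=0$, $A=y_2$, $B=z_2$. In the curved case
\[
(a,b,c)'=\bigl(a'+e^{-x}(y_1c+z_1b),\ b'-\tfrac12(b+ay_1),\ c'-\tfrac12(c+az_1)\bigr),
\]
so $\varepsilon=2e^{-x}y_1z_1$, $A=y_2-(1+\varepsilon)y_1$, $B=z_2-(1+\varepsilon)z_1$.

The functions $g(\gamma',\gamma')$, $\mathrm{Gram}(\gamma',\gamma'')$, $\mathrm{vol}(\gamma',\gamma'',\gamma''')$ are $2$-, $6$- and $6$-densities. Up to constants they equal, in the flat case,
\[
R_1=y_1^2+z_1^2-1,\quad R_2=R_1(y_2^2+z_2^2)-\tfrac14R_1'^2,\quad R_{3a}=z_2y_3-y_2z_3 .
\]
In the curved case they are constant multiples of $e^{-x}R_1$, $e^{-3x}R_2$, $e^{-3x}R_{3a}$, where
\[
R_1=e^x+4y_1z_1,\quad R_2=e^{2x}AB-e^xQ_2^2,\quad R_{3a}=e^{2x}(AB'-BA')+e^x(y_1^2B^2-z_1^2A^2).
\]
The group is transitive on tangent bases with given Gram matrix and volume. The geodesics $A=B=0$ form two rigid classes, non-null and null, with frame $(\gamma,\gamma')$. We exclude them from now on.

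\smallskip
\noindent\emph{Non-null curves.} Put $\rho=g(\gamma',\gamma')$, $T=\dot\gamma$, $N=\dot T$ and $\kappa_1=g(N,N)$. The plane $T^\perp$ is the sum of two null lines $\ell_\pm$, on which the cross product with $T$ acts as $\pm i$. Suppose that the component $e_+$ of $N$ in $\ell_+$ is nonzero, and take $e_-\in\ell_-$ with $g(e_+,e_-)=1$. The basis $(T,e_+,e_-)$ has constant Gram matrix and volume, so for some function $\tau$
\[
\dot T=e_++\tfrac12\kappa_1e_-,\qquad \dot e_+=\tau e_+-\tfrac12\kappa_1T,\qquad \dot e_-=-\tau e_--T .
\]
If $R_2\neq0$, then $\kappa_1\neq0$ and $e_+\neq0$. We recover $\tau$ from $\kappa_2=\mathrm{vol}(T,N,\dot N)=i(\frac12\dot\kappa_1-\kappa_1\tau)$. So $\kappa_1\doteq R_2/R_1^3$ and $\kappa_2\doteq R_{3a}/R_1^3$ are curvatures, and (G2) applies.

If $R_2=0$, then $N$ is null, and exactly one sign of $T$ puts it in $\ell_+$. Thus $ds=\sigma\,dx$ is single-valued, we may take $n=1$, and $\tau$ is the curvature. The two metrics give, for a suitable orientation,
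\[
\sigma=\bigl((y_1^2-1)z_2-y_1z_1y_2\bigr)/y_2,\qquad \sigma=1+2e^{-x}y_1Q_2/A,
\]
because these satisfy $\sigma^2=g(\gamma',\gamma')$ modulo $R_2$. The function $\tau$ is read off from $\gamma'''\equiv(\sigma\tau+3\sigma'/\sigma)\gamma''\bmod\gamma'$:
\[
\sigma\tau+\frac{3\sigma'}\sigma=\frac{y_3}{y_2},\qquad
\sigma\tau+\frac{3\sigma'}\sigma=\varepsilon-\frac12+\frac{A'-e^{-x}y_1(y_1B+z_1A)}A .
\]
Put $K_3=\tau$ in the flat case and $K_3=-2\tau$ in the curved case, and apply (G1).

\smallskip
\noindent\emph{Null curves.} Here $\gamma'\times\gamma''$ is orthogonal to $\gamma'^\perp$, so $\gamma'\times\gamma''=\rho\gamma'$ for a $2$-density $\rho$. Taking the cross product with $\gamma''$ gives $-\rho^2=g(\gamma'',\gamma'')=f^2$, where $f=Q_2$, resp.\ $f=2e^{-x}Q_2$. So $Q_2=0$ singles out the null geodesics.

Otherwise $T=\dot\gamma$ and $N=\dot T$ satisfy $T\times N=T$ and $g(N,N)=-1$. Complete them by the null vector $C\perp N$ with $g(T,C)=1$. Then
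\[
\dot T=N,\qquad\dot N=C+\kappa T,\qquad\dot C=\kappa N,
\]
and (G2) applies. From $\rho^{3/2}\dot N=\gamma'''-3\Gamma\gamma''+(2\Gamma^2-\Gamma')\gamma'$ we find
\[
2\kappa=g(\dot N,\dot N)=\rho^{-3}g(\gamma''',\gamma''')+\rho^{-1}(7\Gamma^2-2\Gamma').
\]
In the flat case $g(\gamma''',\gamma''')=Q_2'^2+Q_2^4$. In the curved case $\gamma'''=\frac14\gamma'+(0,A'-A,B'-B)$ with $A=Q_2/(2z_1)$ and $B=-Q_2/(2y_1)$, so $g(\gamma''',\gamma''')=f^2\bigl((Q_2'/Q_2-\frac32)^2-\frac12-f^2\bigr)$. Hence $\kappa\doteq J_4$, where, respectively,
\[
J_4=\frac{4Q_2Q_2''-7Q_2'^2+4Q_2^4}{Q_2^3},\qquad
J_4=e^x\,\frac{4Q_2Q_2''-7Q_2'^2+2Q_2Q_2'}{Q_2^3}-16e^{-x}Q_2 .
\]

\begin{theorem}
Parts \textup{(b)} and \textup{(c)} hold for $\mf{so}(3)\ltimes\C^3$ and $\mf{so}(4)$, with $J_4$, $K_3$ as above and
\[
I_2=\frac{R_2}{R_1^3},\quad I_{3a}=\frac{R_{3a}}{R_1^3},\quad \nabla=\frac{I_2'}{g(\gamma',\gamma')}D_x,\quad
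\nabla_\Sigma\doteq\frac{J_4'}{f}D_x,\quad\nabla_\Pi=\frac{K_3}{\sigma}D_x .
\]
\end{theorem}

\begin{remark}\label{corr}
For $\mf{so}(4)$, the arXiv text of \cite{KS} has $\nabla_\Pi=\dot K_3\p_s$ in place of $K_3\p_s$. This does not suffice. The functions $K_3^{(j)}$ are independent rational invariants. The substitution $K_3^{(j)}\mapsto(-1)^jK_3^{(j)}$ fixes everything generated by $K_3$ and $\dot K_3\p_s$, but it does not fix $\dot K_3$. In the flat case we have also restored two misprinted factors: the square on $Q_2'$ in $J_4$, and the factor $y_2$ next to $R_1'$ in $K_3$ and $\nabla_\Pi$.
\end{remark}

\subsection{The symplectic algebra}\label{Ssp}

For $v=(1,x,y,z)$ put
\[
R_1=\omega(v,v')=1+yz_1-zy_1,\qquad Q_2=z_1y_2-y_1z_2,\qquad R_3=z_2y_3-y_2z_3 .
\]
The Wronskian of $v$ is $-R_3$. By Witt's theorem, $Sp(4)$ is transitive on independent tuples of vectors with given $\omega$-products. So the lines $V''=0$ form two rigid classes, with $\omega(V,V')=1$ or $0$. We exclude them from now on.

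If $R_1\neq0$, take $V=R_1^{-1/2}v$, so that $\omega(V,V')=1$. Then $V''=N-pV$ with $N\perp V,V'$, and differentiation shows that also $N'\perp V,V'$. The projective connection $p$ is
\[
p=\omega(V',V'')=h+\tfrac12a'-\tfrac14a^2,\qquad a=R_1'/R_1,\quad h=-Q_2/R_1 .
\]

\noindent\emph{Generic curves.} Take the $4$-density $\rho=\omega(N,N')=-R_3/R_1^2$, which is the Wronskian of $V$. In a natural parameter $(V,\dot V,N,\dot N)$ is a symplectic basis, whence
\[
\ddot V=N-\hat pV,\qquad \ddot N=V-qN .
\]
Eliminating $N$ gives $10\hat\pi=\hat p+q$. So any two independent linear combinations of $\hat p$ and $\hat\pi$ satisfy (F).

We have $v''''=bv'''+dv''$ with $b=R_3'/R_3$ and $d=(y_3z_4-z_3y_4)/R_3$. Replacing $\p$ by $\p+b/4$ gives $10\pi=\frac32b'-\frac38b^2-d$. By \eqref{hat}, with $\Gamma=(b-2a)/4$,
\begin{align*}
\kappa_1&:=-32(\hat p+5\hat\pi)=\rho^{-1/2}\,(3b^2+12ab+16d-64a'-4a^2-32h),\\
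\kappa_2&:=8(5\hat\pi-\hat p)=\rho^{-1/2}\,(2b'-b^2-2ab-4d+4a'+4a^2-8h).
\end{align*}
Their symbols are independent, since those of $b$ and $d$ are. Denote the two brackets by $R_4/(R_1R_3)^2$ and $R_{5a}/(R_1R_3^2)$, and apply (G3).

\smallskip
\noindent\emph{Plane curves} ($R_3=0$, $R_1\neq0$). The plane is $O^\perp$ for a point $O$ in it, and $\det(O,V,V')\doteq\omega(V,V')$. So we are in the situation \eqref{marked}, with the same $p$ and $N$. The frames $(V,V',N)$ have constant $\omega$-products. By \eqref{plane} and \eqref{marked2},
\[
9\rho=\frac{P_4}{(R_1z_2)^2},\qquad P_4=R_1^2\bigl(H[z]-12z_2^2p\bigr),\qquad\theta=-\frac{M[y]}{54y_2^3}.
\]
Thus $P_4=0$ is rigid, and otherwise \eqref{marked3} generates. The generators of \cite{KS} are $K_5=16\kappa^2$, $K_6=8\kappa^2-\frac43\dot\kappa$ and $\dot K_5^{-1}\p_s$. They generate by Lemma \ref{gen} with $c=(\kappa\dot\kappa)^{-1}$.

\smallskip
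\noindent\emph{Legendrian curves} ($R_1=0$). From $R_1'=yz_2-zy_2=0$ we get $(y,z)''=-Q_2\cdot(y,z)$. So $Q_2=0$ gives the Legendrian lines, and otherwise $v$ is killed by $\p^2Q_2^{-1}\p^2+\p^2$. Then $V=Q_2^{-1/2}v$ is killed by the self-adjoint operator
\[
(\p-m)^2(\p+m)^2+Q_2(\p+m)^2,\qquad m=Q_2'/(2Q_2).
\]
Comparing with \eqref{LF} and writing $e=m'+m^2$, we obtain
\[
10\pi=4m'-2m^2+Q_2,\qquad\theta=\bigl((\p-m)^2+Q_2\bigr)e-3\pi''-9\pi^2 .
\]
Differentiation of $\omega(V,V')=0$ and $\omega(V',V'')=-1$ shows that the frame $(V,V',V'',V'''+10\pi V')$ has constant $\omega$-products. Its equation is \eqref{LF}.

Put $Q_6=-100\,Q_2^4\theta$. If $Q_6=0$, a parameter with $\pi=0$ shows that the class is rigid. Otherwise take $\rho=\theta$, $n=4$ and $\kappa=\hat\pi$. Put $Q_8=-320\,Q_2^2Q_6^2\rho^{1/2}\kappa$ and apply (G3).

\begin{theorem}
Parts \textup{(b)} and \textup{(c)} hold for $\mf{sp}(4)$, with $K_5$, $K_6$ as above, $\nabla_\Pi=(K_5')^{-1}D_x$ and
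\begin{gather*}
I_4=\frac{R_4^2}{R_1^2R_3^5},\qquad I_{5a}=\frac{R_4R_{5a}}{R_1R_3^5},\qquad\nabla=\frac{R_4I_4'}{2R_3^3I_4}D_x,\\
J_8=\frac{Q_8^2}{Q_6^5},\qquad\nabla_\Sigma=\frac{Q_2^2(2Q_6Q_8'-5Q_8Q_6')}{Q_6^4}D_x .
\end{gather*}
\end{theorem}

\subsection{The algebra Lie\,16}\label{S16}

Put $R_1=z_1-y$ and $R_2=y_2$. The curves with $R_1=0$ were treated in \S\ref{Sscalar}, since Lie\,16 is the algebra \eqref{cont} with $(x,y_1,y)$ renamed $(x,y,z)$.

If $R_1\neq0$, take $\rho=R_1$, $n=1$ and $T=(\dot x,\dot y)=(1,y_1)/R_1$. Then $\dot z=1+y\dot x$. If $R_2=0$, then $\dot T=-K_2T$ with $K_2=R_1'/R_1^2$, and the frame consists of the point and $T$.

If $R_2\neq0$, put $R_{3a}=R_1'y_3-y_2z_3$, $I_2=R_2/R_1^3$ and $I_{3a}=R_{3a}/R_1^6$. Then $\det(T,\dot T)=I_2$ and $\det(\dot T,\ddot T)=-I_{3a}-I_2^2$. The frame consists of the point and the unimodular basis $(T,N)$, where
\[
\dot T=I_2N,\qquad\dot N=(1+I_{3a}/I_2^2)\,T .
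\]
In both cases we apply Lemma \ref{gen} with $c=1$.

\begin{theorem}
Parts \textup{(b)} and \textup{(c)} hold for \textup{Lie\,16}, with $I_2$, $I_{3a}$, $K_2$ as above, $\nabla=R_1^{-1}D_x$, $J_4=S[y]^3/y_2^8$ and $\nabla_\Sigma=S[y]\,y_2^{-3}D_x$.
\end{theorem}

\subsection{The algebra Lie\,27}\label{S27}

Denote Wronskians by $W$, and put
\[
R_1=L\cdot P'=y_1-z,\quad R_{2a}=W(P)=y_2,\quad R_{2b}=-W(L)=z_1y_2-R_1z_2-2z_1^2 .
\]
All frames below are bases of $\C^3$ or of its dual, up to a factor, or parts of such bases.

\smallskip
\noindent\emph{Generic curves.} The $3$-density $\rho=R_{2a}R_{2b}/R_1^3$ does not depend on the lifts $P,L$. Rescale them so that $W(P)=L\cdot P'=1$, and put $\lambda=L\cdot P''$. The frame $(P,P',P''-\lambda P')$ determines the flag. In a natural parameter $\dddot P=-4\pi\dot P-qP$, and the pairings of $L,\dot L,\ddot L$ with $P,\dot P,\ddot P$ form the matrix
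\[
\begin{pmatrix}0&1&\lambda\\-1&-\lambda&\dot\lambda+4\pi\\ \lambda&-2\dot\lambda-4\pi&\ddot\lambda+4\dot\pi-4\pi\lambda-q\end{pmatrix}.
\]
Its determinant is $W(L)W(P)=-1$. This expresses $q$ as a differential polynomial in $\lambda$ and $\pi$. So (F) holds with $\kappa_1=-3\lambda$ and $\kappa_2=-9(4\pi+2\dot\lambda+\lambda^2)$.

In the parameter $x$ we have $\lambda=y_2/R_1-2\mu$. Since $P$ is a $(-1)$-density, the value of $\lambda$ in the natural parameter is $\rho^{-1/3}(\lambda+\Gamma)$. With \eqref{hat} this shows that $4\pi+2\lambda'+\lambda^2$ is a $2$-density. Therefore
\begin{align*}
\rho^{1/3}\kappa_1&=\frac{R_{2a}'}{R_{2a}}-\frac{R_{2b}'}{R_{2b}}-\frac{3z_1}{R_1}=:\frac{R_3}{R_1R_{2a}R_{2b}},\\
\rho^{2/3}\kappa_2&=\frac{H[y]}{y_2^2}-\frac{6y_3}{R_1}+\frac{9y_2(y_2-2z_1)}{R_1^2}=:\frac{R_{4a}}{(R_1R_{2a})^2}.
\end{align*}
By Lemma \ref{gen} with $c=1/\kappa_1$, the field is generated by $I_3=\kappa_1^3$, $\xi=\kappa_2/\kappa_1^2$ and $\nabla=\kappa_1^{-1}\p_s$.

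In \cite{KS}, $\xi$ is replaced by $I_{4a}=I_3\xi^2$ and $I_{4b}=(\zeta-\xi)^2/(9I_3^2\xi^5)$, where $\zeta=\nabla I_3/I_3-4$. These give $\xi^2$, and then $\xi=(\zeta^2+\xi^2)/(9I_3^2I_{4b}\xi^4+2\zeta)$.

\smallskip
\noindent\emph{The case $R_1=0$.} Here $L$ is the tangent of the plane curve $P$. Put $Q_1=z_1=y_2$ and $Q_4=M[y]$. The lines $Q_1=0$ are rigid. Otherwise use the frame $(V,V',V'')$ and equation \eqref{LF}. If $Q_4=0$, then $\theta=0$, and a parameter with $\pi=0$ shows that the class is rigid. If $Q_4\neq0$, take $\rho=\theta$, $n=3$ and $\kappa=\hat\pi$. Put $Q_6=-12\,Q_1^2Q_4^2\rho^{2/3}\kappa$ and apply (G1).

\smallskip
\noindent\emph{The case $R_1\neq0=R_{2b}$.} The lines $L$ pass through a fixed point $O$. It lies on no tangent of $P$, because $L\cdot P'=-L'\cdot P\neq0$. Thus $O$ and $P$ determine $L$. If $R_{2a}=0$, the class is rigid, with frame $(P,P',O)$ and $P''=0$.

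Otherwise \eqref{marked} applies to $P$, and the projection from $O$ is the curve $L$. It satisfies $L''=aL'$ with $a=z_2/z_1=(y_2-2z_1)/R_1$. Hence
\[
4p=2a'-a^2=\frac{2y_3}{R_1}-\frac{3y_2(y_2-2z_1)}{R_1^2},\qquad 9\rho=\frac{R_{4a}}{(R_1R_{2a})^2}.
\]
Put $T_4=z_1^4R_{4a}/R_1^3$ and $T_5=z_1^6M[y]$. The class $T_4=0$ is rigid, and otherwise \eqref{marked3} generates.

\smallskip
\noindent\emph{The case $R_1R_{2b}\neq0=R_{2a}$.} This is dual to the previous one. The point $P$ moves on a fixed line $O=(xy_1-y,-y_1,1)$, and $L/R_1=(-x,1,0)+\eta O$ with $\eta=1/R_1$. So \eqref{marked} applies to $L$, which is projectively the curve $(1,x,\eta)$, and $p=0$. By \eqref{plane}, $9\rho=H[\eta]/\eta''^2$ and $\theta\doteq M[\eta]/\eta''^3$, where $\eta''=-R_{2b}/R_1^3$. Put $P_4=-R_1^5H[\eta]$ and $P_5=R_1^9M[\eta]$. The class $P_4=0$ is rigid, and otherwise \eqref{marked3} generates.

\begin{theorem}
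Parts \textup{(b)} and \textup{(c)} hold for \textup{Lie\,27}, with $I_{4a}$, $I_{4b}$ as above and
\begin{gather*}
I_3=\frac{R_3^3}{(R_{2a}R_{2b})^4},\quad\nabla=\frac{R_1R_{2a}R_{2b}}{R_3}D_x,\qquad
J_6=\frac{Q_6^3}{Q_4^8},\quad\nabla_\Sigma=\frac{Q_1Q_6}{Q_4^3}D_x,\\
K_5=\frac{P_5^2}{(R_1P_4)^3},\quad\nabla_a=\frac{R_{2b}P_5}{(R_1P_4)^2}D_x,\qquad
L_5=\frac{T_5^2}{(R_1T_4)^3},\quad\nabla_b=\frac{z_1^2R_{2a}T_5}{(R_1T_4)^2}D_x .
\end{gather*}
\end{theorem}

\subsection{The algebra Lie\,29}\label{S29}

Put $R_2=y_2$ and $Q_2=3z_2+2z_1^2$, so that $(e^{2z/3})''=\frac29Q_2e^{2z/3}$.

If $R_2\neq0$, take $\rho=W(V)=e^{-2z}y_2$ and $n=3$. The frame $(V,\dot V,\ddot V)$ is unimodular, and $\dddot V+4\hat\pi\dot V+qV=0$. The operator of this equation, multiplied by $\rho$, equals $e^{-2z/3}(\p-y_3/y_2)\,\p^2e^{2z/3}$. We get $q$ by applying it to $1$, and $\hat\pi$ from \eqref{hat} and \eqref{plane}:
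\begin{align*}
q&=-\tfrac2{27}\,R_3/R_2^2,& R_3&=e^{2z}\bigl((3y_3-2z_1y_2)Q_2-3y_2Q_2'\bigr),\\
\hat\pi&=\tfrac1{36}\,R_{4a}/R_2^{8/3},& R_{4a}&=e^{4z/3}\bigl(S[y]-4z_1y_2y_3+4y_2^2(z_1^2+3z_2)\bigr).
\end{align*}
Apply (G1) with $\kappa_1=\hat\pi$ and $\kappa_2=q$.

If $R_2=0$, then $V''+\frac43z_1V'+\rho V=0$ with $\rho=\frac29Q_2$. This $\rho$ is a $2$-density, being the value of the operator on $1$. We use the frame $(V,V')$. If $Q_2=0$, then $V''=0$ in a suitable parameter, so the class is rigid. Otherwise $\ddot V+\kappa\dot V+V=0$, where
\[
\kappa=\rho^{-1/2}\bigl(\tfrac43z_1+\Gamma\bigr)\doteq Q_3/Q_2^{3/2},\qquad Q_3=3Q_2'+8z_1Q_2,
\]
and (G1) applies.

\begin{theorem}
Parts \textup{(b)} and \textup{(c)} hold for \textup{Lie\,29}, with
\[
I_3=\frac{R_3}{R_2^2},\quad I_{4a}=\frac{R_{4a}^3}{R_2^8},\quad\nabla=e^{2z/3}\frac{R_{4a}}{R_2^3}D_x,\qquad
J_3=\frac{Q_3^2}{Q_2^3},\quad\nabla_\Sigma=\frac{Q_3}{Q_2^2}D_x .
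\]
\end{theorem}

This completes the proof of parts (b) and (c) of Theorem \ref{main}.

\section{Conclusion}\label{S3}

The classification, its strata and its generators are due to Kruglikov and Schneider \cite{KS}. They also observed the geometric meaning of several strata (null, Legendrian and plane curves) and the link between the two scalar cases. Their localization result for polynomial relative invariants has been generalized in \cite{KS2}. What is offered here is the proof, together with the correction in Remark \ref{corr}.

The ingredients are classical. Natural equations and the principle (U) belong to Cartan's method \cite{C}, see also \cite{G,DZ}. The frames of equiaffine, centroaffine and null curves are well known. The study of projective curves through linear ODEs is due to Laguerre, Halphen, Forsyth and Wilczynski \cite{W}. Legendrian curves in $\mathbb P^3$ and the associated null curves in the quadric are studied in \cite{MN}.

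The passage from the multivalued invariants of a moving frame to rational ones was analyzed by Hubert and Kogan \cite{HK}. The work closest to Lemma \ref{gen} is that of Kruglikov \cite{K}. For actions that become almost locally free, he obtains the rational differential invariants as the fixed field of a finite deck group, with generic Euclidean curves among the examples. Lemma \ref{gen} is an elementary form of this idea for a cyclic group.

Neither of our lemmas needs freeness. This matters for the plane curves of \S\ref{Ssp}, where $Sp(4)$ never acts freely \cite[\S3.3]{KS}. There the frame $(V,V',N)$ has three vectors instead of four, and the argument is unchanged.

\appendix
\section{Reduction to the six algebras}\label{App}

We prove part (a) of Theorem \ref{main}. We quote Lie's lists of finite-dimensional \emph{primitive} algebras, that is, algebras with no invariant foliation \cite[Vol.~III]{L}; see also \cite[Appendix A]{D}.
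\begin{itemize}
\item On the plane they are $\mf{saff}(2)$, $\mf{aff}(2)$ and $\mf{sl}(3)$.
\item In space they are $\mf{so}(4)$, $\mf{sp}(4)$, and the projective, affine, equiaffine, conformal, similarity and Euclidean algebras. The last six contain $\mf{so}(3)\ltimes\C^3$.
\end{itemize}
We also use that the only non-solvable finite-dimensional algebra on the line is the projective $\mf{sl}(2)$. For imprimitive algebras, \cite{KS} inspects a further list of 21 families due to Lie; see \cite{D,S} for modern treatments. The Levi decomposition lets us avoid that list.

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
An algebra is essentially fiber-preserving exactly when it preserves a foliation by surfaces. The isotropy of the two metric algebras and of Lie\,29 preserves no tangent plane. That of the other three preserves only a contact plane. So none of the six preserves such a foliation.

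Conversely, let $\g$ preserve no foliation by surfaces. Then it has no invariant function, so it is transitive near a generic point. The orbits of an ideal form an invariant foliation, so
\begin{equation}\label{ideal}
\text{no ideal of $\g$ has two-dimensional orbits.}
\end{equation}
If $\g$ is primitive, Lie's list applies. Otherwise $\g$ projects along a foliation by curves onto a primitive algebra on the plane $(x,y)$. Let $\mf k$ be the kernel.

\emph{The kernel is solvable.} If not, it restricts to $\mf{sl}(2)$ on one fiber, and so on every fiber. Its radical then restricts to zero. Hence $\mf k$ is semisimple and $\g=\mf k\oplus\mf c$, where $\mf c$ is its centralizer. A field of $\mf c$ that is vertical at a point is tangent to that fiber. It commutes with $\mf{sl}(2)$ there, and so vanishes on the fiber. Thus $\mf c$ contradicts \eqref{ideal}.

Let $\mf a\subset\g$ be the preimage of $\mf{saff}(2)$, with radical $\mf r$ and Levi subalgebra $\mf s\simeq\mf{sl}(2)$. We may assume that $\mf s$ projects to linear fields. Choose an $\mf s$-invariant complement $U=\langle T_1,T_2\rangle$ to $\mf k$ in $\mf r$, with $T_1,T_2$ projecting to $\p_x,\p_y$. Then $Z=[T_1,T_2]\in\mf k$ commutes with $\mf s$.

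\emph{If $Z\neq0$ and $[Z,U]=0$, then $\g$ contains \textup{Lie\,16}.} Indeed, $\mf s+U+\C Z\simeq\mf{sl}(2)\ltimes\mf{heis}(3)$, and $\mf{heis}(3)$ is simply transitive near a generic point. So the isotropy is a Levi subalgebra, which is unique up to conjugation. Lie\,16 has the same description, and a transitive realization is determined by its isotropy.

\emph{Case $[\mf s,\mf k]\neq0$.} The ideal $\mf n=[\mf a,\mf r]\supset U$ acts nilpotently in every finite-dimensional $\mf a$-module. Take the module $\mf m=\mf n\cap\mf k$. It contains $[\mf s,\mf k]$, so $\dim\mf m\geq2$. By Engel's theorem a nonzero element of $\mf m$ commutes with $\mf n$, and we choose $z$ so that it is $\p_z$. Then $\mf m$ consists of fields $f(x,y)\p_z$, and $T_1,T_2$ act on $f$ as $\p_x,\p_y$.

It follows that $\C\p_z$ is the centralizer of $U$ in $\mf m$. So $\mf s$ commutes with $\p_z$ and acts on $f$ through its projection. In particular $Z\in\C\p_z$. By nilpotency $\mf m$ contains a nonconstant affine $f$, and hence both $x\p_z$ and $y\p_z$. For $\alpha\in\C$ the fields $T_1-\alpha y\p_z$ and $T_2+\alpha x\p_z$ span another invariant complement. Their bracket is $Z+2\alpha\p_z$, so a suitable $\alpha$ gives Lie\,16.

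\emph{Case $[\mf s,\mf k]=0$.} The centralizer of $\mf k$ is an ideal that contains $\mf s$, and hence $U=[\mf s,U]$. Suppose that $\g$ projects onto $\mf{saff}(2)$ or $\mf{aff}(2)$. Then $\g$ is the sum of $\mf s$, $U$ and the centralizer of $\mf s$. If $Z=0$, the isotypic component $U$ is an ideal, which contradicts \eqref{ideal}. So $Z\neq0$, and we get Lie\,16.

Suppose that $\g$ projects onto $\mf{sl}(3)$. A Levi subalgebra $\mf{sl}(3)\supset\mf s$ is simple, so it commutes with $\mf k$. It is therefore an ideal, and it is transitive by \eqref{ideal}. Its isotropy $\mf h$ has codimension one in the isotropy $\mf{gl}(2)\ltimes\C^2$ of the plane. It contains $\C^2$, for otherwise $\mf h\cap\C^2$ would be a $\mf{gl}(2)$-invariant line. So $\mf h/\C^2$ is a three-dimensional subalgebra of $\mf{gl}(2)$, that is, a Borel subalgebra or $\mf{sl}(2)$. These give Lie\,27 and Lie\,29.

Finally, generic solutions are graphs over $x$ in the new coordinates. Otherwise their tangents would span an invariant distribution inside $dx=0$. It cannot have rank two, so it would be a line field. The pair would then have orders $(1,1)$ and an infinite-dimensional symmetry algebra.
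\end{proof}

\end{document}
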